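\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\htop}{h_{\mathrm{top}}}

\title[Entropy minimizers on a $G_2$-manifold]{A Short Construction of
Entropy-Minimizing Diffeomorphisms on a $G_2$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thakar's theorem that some closed irreducible
$G_2$-manifold has infinitely many mapping classes which contain entropy
minimizers of positive entropy, act freely on the Teichm\"uller space of
$G_2$-structures, and preserve one of its components. We take the product of a
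toral automorphism and a circle diffeomorphism, chosen to be complex linear in
the directions normal to the singular set of a Joyce orbifold. This map lifts to
the resolution without modification, and its mapping torus is a loop of Joyce
resolutions in which only the lattice varies.
\end{abstract}

\maketitle

\section{Introduction}

Write points of $\R^7=\C^3\times\R$ as $(z,x)$, where $z=u+iv$ with
$u,v\in\R^3$. The group $G_2\subset SO(7)$ is the stabilizer of
\[
\varphi_{\mathrm{flat}}=\sum_{j=1}^3du_j\wedge dv_j\wedge dx
+\operatorname{Im}(dz_1\wedge dz_2\wedge dz_3).
\]
A \emph{$G_2$-structure} on a 7-manifold $M$ is a 3-form $\varphi$ modeled on
$\varphi_{\mathrm{flat}}$ at every point. It determines a metric and an
orientation. If $d\varphi=d{*\varphi}=0$, we call $\varphi$ \emph{torsion-free}
and $(M,\varphi)$ a \emph{$G_2$-manifold}. A closed $G_2$-manifold is
\emph{irreducible}, meaning that its holonomy is all of $G_2$, exactly when its
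fundamental group is finite \cite[Proposition 10.2.2]{Joycebook}.

Let $\mathcal T(M)$ be the space of torsion-free $G_2$-structures on $M$ modulo
diffeomorphisms isotopic to the identity. The mapping class group acts on it by
pullback. Our purpose is to give a simpler proof of the following result.

\begin{theorem}[{Thakar \cite[Theorem 1.1]{Thakar}}]\label{main}
There is a closed irreducible $G_2$-manifold $(M,\varphi)$ with diffeomorphisms
$f_1,f_2,\dots$, no two of them isotopic, such that for every $n$:
\begin{enumerate}
\item The topological entropy $\htop(f_n)$ is positive, and no diffeomorphism
homotopic to $f_n$ has smaller entropy.
\item The action of $f_n$ on $\mathcal T(M)$ is free.
\item The connected component of $[\varphi]$ in $\mathcal T(M)$ is invariant
under $f_n$.
\end{enumerate}
\end{theorem}

We will construct one diffeomorphism $f$ and take $f_n=f^n$. Part (2) follows
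from part (1) just as in \cite{Thakar}.

\begin{proof}[Proof of (2), assuming (1)]
If a nonzero power of $f$ fixes a point of $\mathcal T(M)$, then so does some
$f^n$ with $n>0$. Then $f^n$ is isotopic to a diffeomorphism preserving a
$G_2$-structure. That diffeomorphism is an isometry, so it has entropy zero,
contrary to (1).
\end{proof}

\begin{remark}
As in \cite{Thakar}, diffeomorphisms are $C^\infty$. Spaces of forms carry the
$C^\infty$ topology.
\end{remark}

\subsection{Context}

We use the same Joyce example as Thakar, and the same two deep theorems:
Yomdin's entropy bound, and the version of Joyce's existence theorem for families
due to Crowley, Goette and Hertl. The simplification comes from the choice of
diffeomorphism, and it affects both halves of the proof.

\subsubsection{Dynamical systems}
Thakar starts from a matrix in $SL(3,\Z)$, acting on an orbifold $T^7/\Gamma$.
This action is not complex linear normal to the singular set, so it does not lift
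to the resolution. Following the work of Farb and Looijenga on K3 surfaces
\cite{FL}, he performs a real oriented blow-up, attaches collars carrying a path
of matrices, collapses Hopf circles, and follows the entropy through each stage.
Wang and Wilkinson \cite[Appendix A.1]{WW1} have since found entropy-minimizing
Smale diffeomorphisms in such mapping classes. Their route to (1) takes the
classes as given and rests on the handle theory of Shub and Sullivan.

We remove the obstruction instead. Choose the matrix to have eigenvalues
$\lambda,\mu,\bar\mu$, with $\lambda>1$ and $\mu\notin\R$. On the normal space it
acts with eigenvalues $1,\lambda,\mu,\bar\mu$, where the $1$ comes from a circle
factor of $T^7$. Now replace the identity on that circle by a diffeomorphism
which dilates by $\lambda$ near the singular levels. This costs no entropy, and
the normal action becomes
\[
(w_1,w_2)\longmapsto(\lambda w_1,\mu w_2)\qquad\text{on }\C^2 .
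\]
The map therefore lifts to the ordinary blow-up, as in the classical construction
of automorphisms of Kummer surfaces \cite[\S4]{McMullen}. The same linear map
appears in the construction of Inoue surfaces \cite{Inoue}. Odd circle
diffeomorphisms are also used in \cite[\S3.1]{WW2}, as one step in a handle
construction on the K3 surface which makes a map a complex linear contraction
near the singular points.

\subsubsection{$G_2$ moduli}
The idea of proving (3) by gluing in a family of flat structures is Thakar's. He
twists the Eguchi--Hanson pieces by cut-off maps to match the collars, and he
identifies the endpoint of his path by examining Joyce's iteration. Our $f$ is
the monodromy of a loop of lattices along which the gluing formulas do not change
at all. So the estimates are those of a single Joyce manifold, and the endpoints
match because the base is a circle.

Thakar also computes the entropy of a representative for every matrix in
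$SL(3,\Z)$. Theorem \ref{main} does not need that computation, and we do not
reprove it.

\subsection{Outline of the paper}
Section \ref{construction} constructs $M$ and $f$. Section \ref{entropy} proves
part (1) of Theorem \ref{main} and shows that the powers of $f$ are pairwise
non-isotopic. Section \ref{deformations} constructs $\varphi$ and proves part (3).

\section{A Kummer Construction with Varying Lattice}\label{construction}

The polynomial $y^3-y-1$ has a real root $\lambda>1$ and non-real roots
$\mu,\bar\mu$. Their product is $1$, so $|\mu|<1$. Fix a logarithm of $\mu$. For
$s\in\R$, let $A^s\in SL(3,\R)$ be the map of $\R^3$ which multiplies $u_1$ by
$\lambda^s$ and $u_2+iu_3$ by $\mu^s$. The matrix $A=A^1$ is conjugate over $\R$
to the companion matrix of $y^3-y-1$, which lies in $SL(3,\Z)$. Hence $AL=L$ for
some lattice $L\subset\R^3$. The lattices $L_s=A^sL$ form a loop: $L_{s+1}=L_s$.

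Let $\xi=e^{2\pi i/3}$. On the torus
\[
\A_s=\C^3/(L_s+\xi L_s)\times\R/\Z,
\]
the maps
\[
\alpha(z,x)=(\xi z,\,x+\tfrac13),\qquad \beta(z,x)=(-\bar z,\,-x)
\]
generate a dihedral group $\Gamma$ of order 6 which preserves
$\varphi_{\mathrm{flat}}$. Put $O_s=\A_s/\Gamma$. This is the orbifold of
\cite[Example 7]{Joyce2}, with $L_s$ in place of $\Z^3$.

The points of $\R/\Z$ with nontrivial stabilizer in $\Gamma$ form two orbits,
represented by $x_0=0$ and $x_0=\frac12$, and the stabilizer of each $x_0$ is
$\{1,\beta\}$. A point $(z,x_0)$ is fixed by $\beta$ exactly when $2u\in L_s$.
Since $\operatorname{Re}(\xi\ell)=-\ell/2$ for $\ell\in L_s$, such a point has a
representative with $u=0$. So the singular set $\Sigma_s\subset O_s$ consists of
two copies of the torus $T_s=\R^3/\sqrt3L_s$, with coordinate $v$. Near each copy
we use the normal coordinates
\begin{equation}\label{coords}
w_1=(x-x_0)+iu_1,\qquad w_2=u_2+iu_3,
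\end{equation}
in which $\beta(v,w)=(v,-w)$. Fix $r>0$ so small that, for every $s$, the two
tubes $\{|w|<r\}$ are disjoint copies of $T_s\times(B_r/{\pm1})$ in $O_s$, where
$B_r\subset\C^2$ is the ball of radius $r$. This is possible because $L_s$ is
periodic in $s$.

Let $X$ be the blow-up of $\C^2/{\pm1}$ at the origin. It is a smooth complex
surface with exceptional curve $\mathbb{CP}^1$, and the linear action of
$GL(2,\C)$ lifts to a holomorphic action on $X$. Let $X_r\subset X$ be the
preimage of $B_r/{\pm1}$. Replacing both tubes by $T_s\times X_r$ gives a closed
smooth 7-manifold $M_s$. It depends only on the lattice, so $M_{s+1}=M_s$.

We set $M=M_0$, and likewise drop the subscript $0$ from $\A_0$, $O_0$ and
$\Sigma_0$. Let $\pi:M\to O$ be the blow-down map. The exceptional set
$E=\pi^{-1}(\Sigma)$ consists of two copies of $T_0\times\mathbb{CP}^1$, and
$\pi$ restricts to a homeomorphism $M\setminus E\to O\setminus\Sigma$.

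\begin{lemma}[Joyce]\label{pi1}
The manifold $M$ is simply connected.
\end{lemma}

\begin{proof}
Both $X_r$ and $B_r/{\pm1}$ are simply connected, so $\pi_1(M)\cong\pi_1(O)$ by
van Kampen's theorem. We have $O=\R^7/G$, where $G$ is generated by the affine
maps $\alpha$, $\beta$ and the translations $\tau_\ell$ for $\ell\in L$. By
Armstrong's theorem \cite{Armstrong}, $\pi_1(O)$ is the quotient of $G$ by the
subgroup generated by elements with a fixed point. The elements $\beta$,
$\alpha\beta$ and $\tau_\ell\beta$ fix $(0,0)$, $(0,\frac16)$ and
$(\frac\ell2,0)$ respectively, and they generate $G$.
\end{proof}

\subsection{The diffeomorphism}

Choose a smooth, odd, $\frac16$-periodic function $\nu:\R\to\R$ with
$\nu(x)=x\log\lambda$ near $0$. Let $c_s$ be the flow of $\nu(x)\partial_x$ on
$\R/\Z$. It commutes with $x\mapsto-x$ and $x\mapsto x+\frac13$. For
$x_0\in\{0,\frac12\}$ it satisfies $c_s(x_0+y)=x_0+\lambda^sy$ when $y$ is small,
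locally uniformly in $s$. Define
\[
\Phi_s:\A\to\A_s,\qquad \Phi_s(u+iv,\,x)=\bigl(A^su+iA^sv,\ c_s(x)\bigr).
\]
This diffeomorphism commutes with $\Gamma$, so it descends to a map $O\to O_s$.
Near each singular torus, in the coordinates \eqref{coords}, it is
\begin{equation}\label{normal}
(v,w_1,w_2)\longmapsto(A^sv,\ \lambda^sw_1,\ \mu^sw_2).
\end{equation}
The action on $w$ is by an element of $GL(2,\C)$. Hence $\Phi_s$ induces a
diffeomorphism
\[
F_s:M\to M_s
\]
which depends smoothly on $s$. Since $M_1=M$, we may define
\[
f=F_1:M\to M.
\]
Both $A^s$ and $c_s$ are one-parameter groups, so $F_0=\mathrm{id}$ and
$F_{s+1}=F_s\circ f$. Let $\bar f:O\to O$ be the map induced by $\Phi_1$, so that
$\pi\circ f=\bar f\circ\pi$.

\section{Proof of (1) from Theorem \ref{main}}\label{entropy}

Yomdin's theorem \cite{Yomdin} states that the entropy of a $C^\infty$ self-map
of a closed manifold is at least the logarithm of its spectral radius on real
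cohomology. So it suffices to find one eigenvalue of $f^*$ and a matching upper
bound for $\htop(f)$.

\subsection{An eigenvalue on cohomology}

\begin{lemma}\label{eigen}
The number $\lambda^2$ is an eigenvalue of $f^*$ on $H^3(M;\R)$.
\end{lemma}

\begin{proof}
We have $H^*(O;\R)=H^*(\A;\R)^\Gamma$. The forms $dx$ and $du_j\wedge dv_j$ are
fixed by $\alpha$ and negated by $\beta$. Therefore
\[
\eta=[dx\wedge du_1\wedge dv_1],\qquad
\eta'=[du_2\wedge dv_2\wedge du_3\wedge dv_3]
\]
are classes on $O$, and $\eta\smile\eta'\neq0$. The map $\pi$ is a homeomorphism
off $E$ and $\Sigma$, which have dimensions 5 and 3, so $\pi^*$ is an isomorphism
on $H^7$. Hence $\pi^*\eta\neq0$. Finally, $\Phi_1$ multiplies $u_1$ and $v_1$ by
$\lambda$, and $c_1$ is isotopic to the identity. So $\bar f^*\eta=\lambda^2\eta$,
and $f^*\pi^*\eta=\lambda^2\pi^*\eta$.
\end{proof}

\subsection{An upper bound for the entropy}

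We use only textbook facts about entropy \cite[Chapters 7 and 8]{Walters}. It is
additive under products and does not increase on passing to a factor. It vanishes
for circle homeomorphisms and for maps with finite nonwandering set. For a toral
automorphism it is the sum of $\log|\zeta|$ over the eigenvalues with
$|\zeta|>1$. By the variational principle, it is the supremum of the entropies
$h_m$ of the ergodic invariant probability measures $m$.

\begin{lemma}\label{upper}
We have $\htop(f)\le2\log\lambda$.
\end{lemma}

\begin{proof}
Let $m$ be an ergodic invariant probability measure for $f$. The set $E$ is
invariant, so $m(E)$ is $0$ or $1$.

If $m(E)=0$, then $\pi$ is an isomorphism of measure-preserving systems from
$(f,m)$ to $(\bar f,\pi_*m)$. The map $\bar f$ is a factor of $\Phi_1$, which is
the product of a circle diffeomorphism and a toral automorphism with linear part
$A\oplus A$. Thus
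\[
h_m(f)\le\htop(\bar f)\le\htop(\Phi_1)=2\log\lambda .
\]

Suppose that $m(E)=1$. By \eqref{normal}, $f$ acts on each copy of
$T_0\times\mathbb{CP}^1$ as the product of $A$ and the M\"obius map
$[w_1:w_2]\mapsto[\lambda w_1:\mu w_2]$. The latter has just two nonwandering
points, because $|\mu|<\lambda$. Thus $h_m(f)\le\htop(f|_E)=\log\lambda$.
\end{proof}

\begin{proof}[Proof of (1) from Theorem \ref{main}]
Let $n\ge1$, and let $g$ be any smooth map homotopic to $f^n$. Yomdin's theorem
and Lemmas \ref{eigen} and \ref{upper} give
\[
\htop(g)\ \ge\ 2n\log\lambda\ \ge\ n\,\htop(f)\ =\ \htop(f^n).
\]
So $f^n$ minimizes entropy in its homotopy class, and taking $g=f^n$ shows that
the minimum is $2n\log\lambda>0$. These minima are distinct for distinct $n$, so
no two of the maps $f^n$ are homotopic.
\end{proof}

\section{A Loop of $G_2$-Structures}\label{deformations}

The manifolds $M_s$, for $s\in\R/\Z$, form a smooth fiber bundle over the circle.
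The maps $F_s$ are local trivializations, and the monodromy is $f$. We now carry
out Joyce's construction on all the fibers at once.

\subsection{Joyce's construction}

In the coordinates \eqref{coords}, put
\[
\omega_1=\tfrac i2\partial\bar\partial|w|^2=dx\wedge du_1+du_2\wedge du_3,
\qquad \omega_2+i\omega_3=dw_1\wedge dw_2 .
\]
Writing $dv_{jk}=dv_j\wedge dv_k$ and so on, a direct expansion gives
\begin{equation}\label{forms}
\begin{aligned}
\varphi_{\mathrm{flat}}&=dv_1\wedge\omega_1+dv_2\wedge\omega_2
 +dv_3\wedge\omega_3-dv_{123},\\
*\varphi_{\mathrm{flat}}&=\tfrac12\,\omega_2\wedge\omega_2
 -dv_{23}\wedge\omega_1-dv_{31}\wedge\omega_2-dv_{12}\wedge\omega_3 .
\end{aligned}
\end{equation}
The form $\omega_2+i\omega_3$ extends to a holomorphic symplectic form on $X$.
For $t>0$ let
\[
k_t=\sqrt{|w|^4+t^4}+t^2\log\frac{|w|^2}{\sqrt{|w|^4+t^4}+t^2}.
\]
Then $\frac i2\partial\bar\partial k_t$ extends over $X$, and together with
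$\omega_2$ and $\omega_3$ it is the hyperk\"ahler triple of the Eguchi--Hanson
metric \cite[\S7.2]{Joycebook}. On compact subsets of $\{w\ne0\}$ we have
$k_t-|w|^2=O(t^4)$, with all derivatives. Fix a smooth function $\chi$ of $|w|$
which equals $1$ for $|w|\le r/4$ and $0$ for $|w|\ge r/2$, and set
\[
\omega_1^t=\tfrac i2\partial\bar\partial\bigl(|w|^2+\chi\cdot(k_t-|w|^2)\bigr).
\]

\subsection{A loop of closed forms}

Define a 3-form $\varphi^t_s$ and a 4-form $\sigma^t_s$ on $M_s$ as follows.
Outside the two tubes they are $\varphi_{\mathrm{flat}}$ and
$*\varphi_{\mathrm{flat}}$. On each $T_s\times X_r$ they are the right-hand sides
of \eqref{forms}, with $\omega_1^t$ in place of $\omega_1$. Both forms are smooth
and closed. The formulas do not involve $s$, so they define smooth families of
forms on the fibers of our bundle over $\R/\Z$.

The following estimates are Joyce's \cite[\S11.5]{Joycebook}. We recall the proof
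to show that they are uniform in $s$.

\begin{lemma}\label{estimates}
There is a constant $C$ such that the following holds for all small $t>0$ and all
$s$. The form $\varphi=\varphi^t_s$ is a $G_2$-structure. With respect to its
metric, the 3-form $\psi=\varphi-*\sigma^t_s$ satisfies $d^*\psi=d^*\varphi$, and
\begin{equation}\label{bounds}
\begin{gathered}
\|\psi\|_{L^2}\le Ct^4,\qquad \|\psi\|_{C^0}\le Ct^{1/2},\qquad
\|d^*\psi\|_{L^{14}}\le C,\\
\operatorname{inj}\ge t/C,\qquad \|\operatorname{Rm}\|_{C^0}\le Ct^{-2},
\end{gathered}
\end{equation}
where $\operatorname{inj}$ is the injectivity radius and $\operatorname{Rm}$ is
the Riemann curvature.
\end{lemma}

\begin{proof}
On $\{|w|\le r/4\}$ the triple $(\omega_1^t,\omega_2,\omega_3)$ is hyperk\"ahler,
so at each point it is linearly isomorphic to the flat triple. Hence $\varphi$ is
a $G_2$-structure with $*\varphi=\sigma^t_s$ everywhere outside the two shells
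$\{r/4\le|w|\le r/2\}$. On the shells, $\varphi$ and $\sigma^t_s$ differ from the
flat forms by $O(t^4)$, with all derivatives. So $\varphi$ is a $G_2$-structure
for small $t$, and $\psi$ is supported in the shells and is $O(t^4)$ in $C^1$.
The flat volume of the shells does not depend on $s$, so the first three bounds
follow. We have $d^*\psi=d^*\varphi$ because $d\sigma^t_s=0$.

On $\{|w|\le r/4\}$ the metric is the product of the flat metric on $T_s$ with
the Eguchi--Hanson metric. Since $k_t(w)=t^2k_1(w/t)$, the second factor is a
rescaling by $t^2$ of a fixed complete metric with bounded curvature and positive
injectivity radius. Outside $\{|w|\le r/8\}$ the metric converges smoothly to the
flat metric as $t\to0$. The lattices $L_s$ form a compact family, so the last two
bounds also hold uniformly in $s$.
\end{proof}

\subsection{Gluing over the circle}

We use Joyce's existence theorem \cite[Theorem 11.6.1]{Joycebook} in its form for
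fiber bundles.

\begin{theorem}[{Crowley--Goette--Hertl \cite[Theorem 6.2]{CGH}}]\label{families}
Let $\{M_b\}_{b\in B}$ be a fiber bundle over a compact base whose fiber is a
closed smooth 7-manifold. For all small $t>0$, suppose given closed
$G_2$-structures $\varphi^t_b$ and 3-forms $\psi^t_b$ on $M_b$, depending
continuously on $b$, such that $d^*\psi^t_b=d^*\varphi^t_b$ and \eqref{bounds}
holds with $C$ independent of $b$ and $t$. Then, for every sufficiently small
$t$, there are torsion-free $G_2$-structures $\widetilde\varphi^{\,t}_b$ on $M_b$
which depend continuously on $b$.
\end{theorem}

\begin{proof}[Proof of (3) from Theorem \ref{main}]
By Lemma \ref{estimates}, Theorem \ref{families} applies to the bundle
$\{M_s\}_{s\in\R/\Z}$. Fixing a small $t$, we obtain torsion-free
$G_2$-structures $\widetilde\varphi_s$ on $M_s$ which are continuous in $s$ and
satisfy $\widetilde\varphi_1=\widetilde\varphi_0$. Set
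$\varphi=\widetilde\varphi_0$. By Lemma \ref{pi1}, $(M,\varphi)$ is irreducible.
The forms
\[
F_s^*\widetilde\varphi_s,\qquad 0\le s\le1,
\]
are a continuous path of torsion-free $G_2$-structures on $M$ from $\varphi$ to
$f^*\varphi$. Hence $f$, and therefore each $f^n$, preserves the component of
$\mathcal T(M)$ containing $[\varphi]$. This completes the proof of Theorem
\ref{main}.
\end{proof}

\end{document}
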